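\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\CP{{\mathbb{CP}}}
\def\cO{{\mathcal O}}
\def\oM{\overline{\mathcal M}}
\def\bX{{\boldsymbol X}}
\def\pd{\partial}
\def\d{{\rm d}}
\def\vdim{\mathop{\rm vdim}\nolimits}
\def\rank{\mathop{\rm rank}\nolimits}
\def\Def{\mathop{\rm Def}\nolimits}
\def\Re{\mathop{\rm Re}}
\def\ge{\geqslant}
\def\le{\leqslant}
\begin{document}
\title{On manifolds with corners as moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moduli spaces of $J$-holomorphic curves without automorphisms are
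derived manifolds, or {\it d-manifolds}. They have corners if the
curves have Lagrangian boundary, and stable complex structures if the
curves are closed. We determine which d-manifolds arise in this way
from embedded curves of genus zero.

A compact d-manifold with corners is the whole moduli space of stable
discs in some class, all of them embedded, in a compact symplectic
manifold, if and only if it has {\it embedded corners}. A compact
d-manifold is such a moduli space of spheres if and only if it is
stably complex of even dimension. One projective manifold serves for
all d-manifolds of a given dimension and bounded size (and, for
spheres, a given bordism class), and only $J$ varies.

It follows that the complex bordism class is the finest deformation
invariant of a moduli space of spheres, regarded as an abstract space,
and that a single moduli space of discs has no such invariant except
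its virtual dimension. We also show that some manifolds with corners,
such as the teardrop, are never moduli spaces of discs.
\end{abstract}

\section{Introduction}
\label{s1}

Since the work of Gromov \cite{Grom}, symplectic manifolds
$(M,\omega)$ have been studied through their moduli spaces of
$J$-holomorphic curves, and much effort has gone into saying what kind
of spaces these are. Fukaya and Ono \cite{FuOn} made moduli spaces of
closed curves into stably complex Kuranishi spaces. Fukaya, Oh, Ohta
and Ono \cite{FOOO1} made moduli spaces of discs with boundary in a
Lagrangian $L$ into Kuranishi spaces with corners, and Hofer, Wysocki
and Zehnder \cite{HWZ} introduced polyfolds for the same purpose.
Joyce wrote his account of manifolds with corners \cite{Joyc1} as the
first step in showing that the right structure is that of a {\it
d-orbifold with corners} \cite{Joyc2,Joyc3}. More recently Abouzaid,
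McLean and Smith \cite{AMS} found global charts on moduli spaces, and
Pardon \cite{Pard} and Steffens \cite{Stef} showed that for
nonsingular domains the derived structure is canonical. For curves
without automorphisms the outcome is that the moduli space is a
compact {\it d-manifold with corners}: the zero set of a section, not
necessarily transverse, of a vector bundle over a manifold with
corners.

All these results bound the class of moduli spaces from above. To know
that the structure is the right one we need a converse. Could moduli
spaces obey further constraints, and so carry invariants finer than
those now in use? And which of the inequivalent notions of manifold
with corners listed in \cite[Rem.~2.11]{Joyc1} does Symplectic
Geometry really produce? The aim of this paper is to answer these
questions for embedded curves of genus zero. We prove:
\begin{itemize}
\item[(A)] A compact d-manifold with corners is the moduli space of
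stable discs in some class, all of them embedded, if and only if it
has {\it embedded corners}, the notion used by Melrose \cite{Melr}.
\item[(B)] A compact d-manifold without boundary is the moduli space
of stable spheres in some class, all of them nonsingular and embedded,
if and only if it has even virtual dimension and admits a stable
complex structure. Every stable complex structure occurs.
\end{itemize}
Here $M$ and $L$ are compact, and `the moduli space' means the entire
Gromov compactification with its derived structure, not a germ or a
connected component of it.

In fact the symplectic manifold can be fixed in advance. In (A), a
single Lagrangian in a projective manifold produces every d-manifold
with embedded corners of a given virtual dimension and bounded size,
as $J$ varies near the complex structure. In (B), a single projective
manifold produces, among d-manifolds of bounded size, exactly those in
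a given complex bordism class. This is a converse to the basic fact
that moduli spaces for different $J$ are bordant. It shows that
complex bordism, which Kontsevich \cite[\S 1.5]{Kont} proposed as the
home of virtual classes and in which Abouzaid and Bai \cite{AbBa} have
constructed them, cannot be replaced by anything finer.

The main difficulty is global. It is not enough to produce the curves
one wants: one must also rule out every other stable curve in the
class, and in a compact manifold topology may force such curves to
exist. We fibre $M$ over a projective manifold $N$, so that all curves
in the class lie in fibres, where they can be found explicitly. For
discs we construct a fibre in which a unique disc exists exactly when
$k$ equations and $k$ inequalities hold on the base. The inequalities
create the corners, and one of them discards the unwanted solutions.
For spheres there are no inequalities. Instead we use obstruction
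theory to move the unwanted solutions onto a subvariety of the base,
and then remove them by blowing it up.

We do not treat curves with automorphisms, or curves of positive
genus. Multiple covers move in families of their own, which constrains
the d-orbifolds that can occur, and we have no classification of
these.

Section \ref{s2} defines the d-manifolds we need, and \S\ref{s3}
explains what it means for a moduli space to be a given d-manifold. In
\S\ref{s4} we state our main results, Theorems \ref{thmD} and
\ref{thmS}, prove that the conditions in (A) and (B) are necessary,
and give examples. Remarks \ref{rem2}, \ref{rem3} and \ref{rem4}
compare our work with that of other authors. The two theorems are
proved in \S\ref{s5} and \S\ref{s6}.

\section{D-manifolds with corners}
\label{s2}

We follow \cite[\S 2]{Joyc1} for manifolds with corners $V$. The
boundary $\pd V$ consists of pairs of a point $v\in V$ and a local
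boundary component at $v$. The map $i_V:\pd V\to V$ is a proper
immersion, the {\it depth\/} of $v$ is $|i_V^{-1}(v)|$, and $S^j(V)$
is the set of points of depth $j$. Since our d-manifolds are compact,
we can describe them by single charts.

\begin{dfn} A {\it chart\/} is a triple $(V,E,s)$, where $V$ is a
manifold with corners, $E\to V$ is a real vector bundle, and $s$ is a
smooth section of $E$ with $s^{-1}(0)$ compact. If $p:K\to V$ is
another vector bundle, the {\it stabilization\/} of $(V,E,s)$ by $K$
is the chart
\[
\bigl(K,\;p^*E\oplus p^*K,\;p^*s\oplus\tau\bigr),
\]
where $\tau$ is the tautological section of $p^*K$. {\it
Equivalence\/} of charts is the equivalence relation generated by
isomorphism, stabilization, and restriction to an open neighbourhood
of $s^{-1}(0)$.

A {\it compact d-manifold with corners\/} $\bX$ is an equivalence
class of charts. It has a {\it virtual dimension\/} $\vdim\bX=\dim
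V-\rank E$. It also has compact topological spaces $X=s^{-1}(0)$ and
$\pd X=i_V^{-1}(X)$, with a map $i_X:\pd X\to X$. If $\pd
X=\emptyset$ we call $\bX$ a {\it compact d-manifold}, and we take
$\pd V=\emptyset$.

The condition that $s|_{S^j(V)}$ is transverse for all $j$ is
preserved by equivalence. When it holds, $X$ is a manifold with
corners by \cite[Th.~6.4]{Joyc1}. Any compact manifold with corners
$X$ arises like this, from the chart $(X,0,0)$.
\label{defchart}
\end{dfn}

\begin{dfn} We say that $\bX$ has {\it embedded corners\/} if there is
a finite decomposition $\pd X=\pd_1X\amalg\cdots\amalg\pd_rX$ into
open and closed subsets, possibly empty, on each of which $i_X$ is
injective. It then has {\it size at most\/} $n$ if we can take $r\le
n$, and $\bX$ has a chart with $\dim V\le n$.
\label{defemb}
\end{dfn}

\begin{dfn} Let $\bX$ be a compact d-manifold with chart $(V,E,s)$. A
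{\it stable complex structure\/} on the chart is a homotopy class of
lifts to $BU$ of the map $V\to BO$ classifying $TV-E$. It induces one
on each stabilization and restriction, so we may speak of {\it stably
complex\/} d-manifolds. The zero set of a small transverse
perturbation of $s$ is then a compact stably complex manifold of
dimension $d=\vdim\bX$. Its class $[\bX]\in\Omega^U_d$ in complex
bordism depends only on $\bX$. Here $\Omega^U_d=0$ for $d<0$. In
measuring the size of a stably complex d-manifold we use only charts
on which the stable complex structure is defined.
\label{defcx}
\end{dfn}

\begin{rem} A chart defines a d-manifold with corners in the sense of
Joyce \cite{Joyc2}, who shows that every compact one is of this form,
and equivalent charts define equivalent d-manifolds. It is also a
Kuranishi space with one chart and trivial isotropy
\cite{FOOO1,FuOn,Joyc3}, and when $\pd V=\emptyset$ it defines a
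derived manifold in the sense of Spivak \cite{Spiv}. Our equivalence
relation is that used for global Kuranishi charts \cite{AMS}, with the
groups omitted. We need none of these theories in our proofs.

For manifolds with corners, Definition \ref{defemb} is condition (c)
of \cite[Rem.~2.11]{Joyc1}. Melrose \cite{Melr} builds it into the
definition of a manifold with corners, and Joyce does not.
\label{rem2}
\end{rem}

\begin{lem} Suppose $\bX$ has embedded corners and size at most $n$.
Then it has a chart $(V,E,s)$ with $\dim V\le n$, and smooth functions
$f_1,\ldots,f_n\ge 0$ on $V$, such that those $f_i$ which vanish at a
point $v$ are boundary defining functions for the local boundary
components of $V$ at $v$, one for each.
\label{lemf}
\end{lem}

\begin{proof} Choose a chart with $\dim V\le n$, and take $r=n$. An
immersion which is injective on a compact set is injective near it. So
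the sets $\pd_jX$ have disjoint open neighbourhoods $O_j$ in $\pd V$
on which $i_V$ is injective. As $i_V$ is proper, $i_V(\pd
V\setminus\bigcup_jO_j)$ is closed in $V$, and it misses $X$. Remove
it from $V$. Then $\pd V$ is a disjoint union of open and closed sets
$\pd_jV$, each of which $i_V$ embeds as a closed subset of $V$. Define
$f_j$ by a partition of unity, using boundary defining functions for
$\pd_jV$ near points of $i_V(\pd_jV)$, and the function $1$ near other
points.
\end{proof}

\section{Moduli spaces of discs and spheres}
\label{s3}

Throughout, $(M,\omega)$ is a compact symplectic manifold without
boundary, and almost complex structures on $M$ are smooth and
compatible with $\omega$.

\begin{dfn} For $0\ne A\in H_2(M;\Z)$, write $\oM(J,A)$ for the space
of isomorphism classes of stable $J$-holomorphic maps $u:\Sigma\to M$
of genus zero and class $A$, without marked points \cite{McSa}. Its
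virtual dimension is $d=\dim M+2c_1(A)-6$.

Let $L\subset M$ be a compact Lagrangian, and $\beta\in H_2(M,L;\Z)$.
Write $\oM(L,J,\beta)$ for the space of stable $J$-holomorphic maps
$u:(\Sigma,\pd\Sigma)\to(M,L)$ of class $\beta$, without marked
points \cite{FOOO1}. Here $\Sigma$ is a tree of discs joined at {\it
boundary nodes}, with trees of spheres attached at interior nodes. We
always assume that $\pd\beta\ne 0$ in $H_1(L;\Z)$, so that $\pd\Sigma$
cannot shrink to a point. The virtual dimension is $d=\dim
L+\mu(\beta)-3$, where $\mu$ is the Maslov index. Write
$\pd\oM(L,J,\beta)$ for the space of stable maps with a chosen
boundary node. All these spaces are compact in the Gromov topology.

We call $u$ {\it simple\/} if each nonconstant component of $\Sigma$
has a point $p$ with $u^{-1}(u(p))=\{p\}$ and $\d u|_p\ne 0$. We call
$u$ {\it embedded\/} if it is injective, and is an immersion on each
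component.
\end{dfn}

\begin{dfn} Let $J_b$ be a smooth family of almost complex structures,
for $b$ in an open set $B\subseteq\R^k$. Let $u$ be a
$J_b$-holomorphic stable map with $j$ boundary nodes, no interior
nodes and no nontrivial automorphisms. Write $\Def(b,u)$ for the space
of first order deformations of the pair $(b,u)$, modulo
reparametrization, in which the nodes may move but are not smoothed.
By the index theorem $\dim\Def(b,u)\ge d+k-j$. We call $(b,u)$ {\it
regular\/} if equality holds, that is, if the linearized equation is
surjective.

A {\it smooth family\/} of such maps over a manifold with corners $V$
is a proper family of domains $\Sigma_v$ for $v\in V$, with maps
$u_v:\Sigma_v\to M$, of the following kind. Away from the nodes, the
$\Sigma_v$ are a smooth family of Riemann surfaces with boundary, and
the $u_v$ are a smooth family of maps. Near a node the family of
domains is
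\[
\bigl\{(v,\xi,\eta)\in V\times\C^2:\Re\xi\ge 0,\;\Re\eta\ge 0,\;
\xi\eta=t(v)\bigr\}
\]
near $\xi=\eta=0$, and $u_v(\xi,\eta)$ is the restriction of a smooth
function of $(v,\xi,\eta)$. Here $t\ge 0$ is a smooth function, the
{\it smoothing parameter\/} of the node.
\end{dfn}

A moduli space gets its derived structure by being cut out of a
regular one. The next definition makes this precise.

\begin{dfn} Let $\oM$ be $\oM(J,A)$ or $\oM(L,J,\beta)$. A {\it
presentation\/} of $\oM$ consists of a smooth family $J_b$ with
$J_0=J$, for $b$ in an open ball $B$ about $0$ in $\R^k$, a manifold
with corners $V$, a proper smooth map $s:V\to B$, and a smooth family
of $J_{s(v)}$-holomorphic stable maps $u_v$ over $V$, such that:
\begin{itemize}
\item[(i)] $v\mapsto(s(v),[u_v])$ is a bijection from $V$ to the set
of all pairs $(b,[u])$, where $b\in B$ and $u$ is a stable
$J_b$-holomorphic map in the given class;
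\item[(ii)] each $(s(v),u_v)$ is regular, and for $v\in S^j(V)$ the
natural map $T_vS^j(V)\to\Def(s(v),u_v)$ is an isomorphism; and
\item[(iii)] the smoothing parameters of the nodes of $\Sigma_v$ are
boundary defining functions for the local boundary components of $V$
at $v$, one for each.
\end{itemize}
If $(V,\R^k,s)$ is a chart for $\bX$, we write $\oM\simeq\bX$. Then
$X$ is homeomorphic to $\oM$, and in the case of discs $\pd X$ is
homeomorphic to $\pd\oM$, compatibly with the maps to $X$ and $\oM$.
The stable maps in $\oM$ are all regular for the fixed structure $J$
if and only if $s$ is transverse on every $S^j(V)$.
\label{defpres}
\end{dfn}

For spheres, (ii) identifies $TV-\R^k$ with the index bundle of the
linearized Cauchy--Riemann operators of the $u_v$, minus the complex
bundle of holomorphic vector fields on $\Sigma_v$. If the $u_v$ are
embedded, this is the index bundle of the induced operators on their
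normal bundles. Deforming the operators linearly to their complex
linear parts gives a stable complex structure on $(V,\R^k,s)$, as in
\cite[\S 1.2]{AbBa}. When $\bX$ is stably complex, $\oM(J,A)\simeq\bX$
will include the requirement that these structures agree. The
following is standard.

\begin{prop} Suppose $[\omega]$ is integral and $\omega(A)=1$. Then
$\oM(J,A)$ has a presentation for every $J$, and its class in
$\Omega^U_d$ is independent of $J$ and of the presentation.
\label{propstd}
\end{prop}

\begin{proof} As $A$ has the least possible positive area, every
stable map of class $A$ is a single simple sphere. By compactness and
\cite[\S 3.2]{McSa}, finitely many variations of $J$ span all the
cokernels, which gives a presentation. For a regular value $b$ of $s$,
the manifold $s^{-1}(b)=\oM(J_b,A)$ represents the bordism class. A
generic path between two regular almost complex structures gives a
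compact cobordism between their moduli spaces \cite[\S 3.1]{McSa},
which is stably complex by the construction above.
\end{proof}

\begin{rem} Definition \ref{defpres} is the usual construction of
Kuranishi charts \cite{FOOO1,FuOn}, with obstruction spaces coming
from variations of $J$. It is also how the canonical derived structure
is computed in \cite{Pard}. If there are no nodes then $\bX$ does not
depend on the presentation. For two families $J_b,J'_{b'}$ lie in a
common family over a neighbourhood of $0$ in $B\times B'$, and by the
implicit function theorem its chart is, near the zero set, a
stabilization of each of the two given charts.

Near nodal curves, any smooth structure depends on a choice of gluing
coordinate. We use the Deligne--Mumford parameter $t$ itself, which is
possible in our examples because the curves lie in K\"ahler
submanifolds. For general $J$ one uses instead a coordinate such as
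$r=-1/\log t$, see \cite{FOOO2} and \cite[\S 6.3]{Joyc4}. With that
convention one should substitute $t=e^{-1/r}$ in our charts. This does
not change $X$, $\pd X$, or the derived structure of any depth
stratum, and it takes a manifold with corners to a diffeomorphic one.
Our necessary condition, Proposition \ref{propnec}, is topological and
does not depend on the convention.
\label{rem3}
\end{rem}

\section{Which d-manifolds are moduli spaces}
\label{s4}

We begin with discs. The next theorem is proved in \S\ref{s5}.

\begin{thm} Let $d$ and $n\ge 0$ be integers. Then there exist a
complex projective manifold $(M,J_M)$ with a K\"ahler form $\omega$, a
compact connected Lagrangian $L\subset M$, and a class $\beta\in
H_2(M,L;\Z)$, with the following property.

Let $\bX$ be any compact d-manifold with embedded corners, of virtual
dimension $d$ and size at most $n$. Then there are almost complex
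structures $J$, arbitrarily $C^\infty$-close to $J_M$, such that
$\oM(L,J,\beta)\simeq\bX$ and every stable map in $\oM(L,J,\beta)$ is
embedded.
\label{thmD}
\end{thm}

The hypothesis of embedded corners cannot be dropped.

\begin{prop} Suppose the stable maps in $\oM=\oM(L,J,\beta)$ have no
nontrivial automorphisms, and that either
\begin{itemize}
\item[{\rm(a)}] they are all simple; or
\item[{\rm(b)}] none of them has more than two boundary nodes.
\end{itemize}
Then $\pd\oM$ is a finite disjoint union of open and closed subsets,
each of which maps injectively to $\oM$.
\label{propnec}
\end{prop}

\begin{proof} A boundary node cuts $\Sigma$ into two parts, whose
classes add up to $\beta$. Call this unordered pair of classes the
{\it type\/} of the node. The type is locally constant on the compact
space $\pd\oM$, so it takes finitely many values. Thus it is enough to
show that no $u\in\oM$ has two nodes $q_1\ne q_2$ of the same type.

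Suppose it does. The two nodes cut $\Sigma$ into connected parts
$\Sigma_1,\Sigma_0,\Sigma_2$ of classes $\beta_1,\beta_0,\beta_2$,
where $\Sigma_i$ meets $\Sigma_0$ at $q_i$. Each part has positive
area, because a tree of constant components which meets the rest of
$\Sigma$ in at most two points is unstable. As
$\{\beta_1,\beta_0+\beta_2\}=\{\beta_2,\beta_0+\beta_1\}$ and
$\beta_0\ne 0$, we have $\beta_1=\beta_2$.

Now discard $\Sigma_2$. In place of $q_1$ insert a constant disc with
three boundary nodes, joined to $\Sigma_0$ and to two copies of
$(\Sigma_1,u|_{\Sigma_1})$. Contract any constant component which has
become unstable. This gives a stable $J$-holomorphic map $u'$ of class
$\beta_0+2\beta_1=\beta$. It is not simple, which contradicts (a). In
case (b), $q_1,q_2$ are the only boundary nodes of $\Sigma$, so
$\Sigma_0$ contains just one disc. This disc remains stable, since
$\Sigma_0$ has positive area. Hence $u'$ has three boundary nodes,
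which contradicts (b).
\end{proof}

Theorem \ref{thmD} and Proposition \ref{propnec} give statement (A) of
\S\ref{s1}.

\begin{cor} For a compact d-manifold with corners $\bX$, the following
are equivalent:
\begin{itemize}
\item[{\rm(i)}] $\bX$ has embedded corners;
\item[{\rm(ii)}] $\bX\simeq\oM(L,J,\beta)$ for some moduli space
consisting of embedded maps;
\item[{\rm(iii)}] $\bX\simeq\oM(L,J,\beta)$ for some moduli space
consisting of simple maps.
\end{itemize}
If $\bX$ has no points of depth greater than two, they are also
equivalent to $\bX\simeq\oM(L,J,\beta)$ for some
$(M,\omega),L,J,\beta$, with no condition on the maps.
\label{corD}
\end{cor}

\begin{ex}{\bf(a)} Every compact manifold with embedded corners is a
regular moduli space of discs. This includes every compact manifold
with boundary, orientable or not, and every simple polytope.
\smallskip

\noindent{\bf(b)} The teardrop of \cite[Rem.~2.11]{Joyc1} is a disc
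with one corner. Its boundary is an interval, both ends of which map
to the corner. By Corollary \ref{corD} it is not a moduli space of
discs.
\smallskip

\noindent{\bf(c)} Some hypothesis like (a) or (b) is needed in
Proposition \ref{propnec}. Take the product of the unit circles in
$\CP^1\times\CP^1$, the standard $J$, and the class of the disc
$z\mapsto(z,z^2)$. The moduli space contains the disc $z\mapsto(z,1)$
with two vertical discs attached at $z=\pm e^{i\theta}$. As $\theta$
runs from $0$ to $\pi$ this stable map returns to itself with its two
nodes exchanged, so the corners are not embedded.
\end{ex}

We turn to spheres. Here Proposition \ref{propstd} places a
restriction on the moduli spaces which can occur in a fixed manifold.
The next theorem, proved in \S\ref{s6}, shows that in general there is
no other.

\begin{thm} Let $d$ be an even integer, $\alpha\in\Omega^U_d$, and
$n\ge 0$. Then there exist a complex projective manifold $(M,J_M)$
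with an integral K\"ahler form $\omega$, and a class $A\in H_2(M;\Z)$
with $\omega(A)=1$, with the following property.

Let $\bX$ be a compact stably complex d-manifold, of virtual dimension
$d$ and size at most $n$. Then $\oM(J,A)\simeq\bX$ for some $J$ if and
only if $[\bX]=\alpha$. In this case $J$ may be chosen arbitrarily
$C^\infty$-close to $J_M$, and so that every sphere in $\oM(J,A)$ is
embedded.
\label{thmS}
\end{thm}

Any presentation of $\oM(J,A)$ is stably complex of even virtual
dimension, so this gives statement (B) of \S\ref{s1}. Taking $n$ large
in the two theorems, we also obtain:

\begin{cor}{\bf(a)} Let $\bX,\bX'$ be compact stably complex
d-manifolds of the same even virtual dimension. They occur as
$\oM(J,A)$ and $\oM(J',A)$ for a single $(M,\omega,A)$, with
$[\omega]$ integral and $\omega(A)=1$, if and only if
$[\bX]=[\bX']$. Hence any function of such d-manifolds whose value on
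$\oM(J,A)$ is always independent of $J$ factors through $\Omega^U_*$.
Every class in $\Omega^U_*$ is the class of a moduli space.
\smallskip

\noindent{\bf(b)} Any two compact d-manifolds with embedded corners of
the same virtual dimension occur as $\oM(L,J,\beta)$ and
$\oM(L,J',\beta)$ for a single $(M,\omega,L,\beta)$. Hence any
function of such d-manifolds whose value on $\oM(L,J,\beta)$ is always
independent of $J$ depends only on the virtual dimension.
\label{corinv}
\end{cor}

Corollary \ref{corinv} concerns one moduli space as an abstract
d-manifold. It says nothing about invariants which use evaluation
maps, or several classes at once.

\begin{ex}{\bf(a)} Take $d=n>0$ even and $\alpha=0$. Homotopy spheres
are stably parallelizable \cite{KeMi}, so they have stable complex
structures with zero Chern numbers, and these are null-bordant. Thus
there is one $(M,\omega,A)$ for which $S^d$, every exotic $d$-sphere,
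the torus $T^d$ and the empty set all occur as regular moduli spaces.
\smallskip

\noindent{\bf(b)} Let $X\subset\R^n$ be compact, with $n>0$, and let
$g\ge 0$ be a smooth function with zero set $X$. The chart
$\bigl(\R^n,\R^n,(g,0,\ldots,0)\bigr)$ is stably complex, with class
$0\in\Omega^U_0$. So there is one $(M,\omega,A)$ in which every
compact subset of $\R^n$ is homeomorphic to $\oM(J,A)$ for some $J$.
In particular, every compact metrizable space of finite dimension is a
moduli space of embedded spheres, and likewise of embedded discs.
\end{ex}

\begin{rem} Universality theorems for moduli spaces go back to Mn\"ev
\cite{Mnev}. The closest to our subject is that of Vakil \cite{Vaki},
who shows that every singularity of finite type over $\Z$ appears, up
to smooth morphisms, on moduli spaces of stable maps to projective
space. That is a statement about germs, for integrable $J$. Global
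results in other settings are due to Kapovich and Millson \cite{KaMi}
for linkages, and Reineke \cite{Rein} for quiver Grassmannians. We
know of no earlier characterization of the compact spaces, with or
without corners, which are moduli spaces of $J$-holomorphic curves.

Our proofs borrow several ideas. The breaking of discs in Proposition
\ref{propmodel} is the wall-crossing for tori in blow-ups of toric
varieties studied by Abouzaid, Auroux and Katzarkov \cite{AAK}. The
appearance of a sphere of negative normal degree when an extension of
bundles on $\CP^1$ splits, used in Proposition \ref{propsph}, is
familiar from ruled surfaces, as in Abreu, Granja and Kitchloo
\cite{AGK}. The symplectic forms on our fibrations are of Thurston's
type \cite{Thur}, and the obstruction theory in \S\ref{s6} is
Koschorke's \cite{Kosc}.
\label{rem4}
\end{rem}

\section{Proof of Theorem \ref{thmD}}
\label{s5}

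We deduce Theorem \ref{thmD} from two propositions. The first writes
$\bX$ as the solution set of $k$ equations and $k$ inequalities on a
fixed Lagrangian.

\begin{prop} Given $d,n$, there exist $k\ge 1$, a complex projective
manifold $(N,J_N)$ with a K\"ahler form $\omega_N$, and a compact
connected Lagrangian $Y\subset N$ of dimension $d+k$, with the
following property. For each $\bX$ as in Theorem\/ {\rm\ref{thmD}}
there are smooth maps $f,g:N\to\R^k$ such that, writing
\[
Y_+=\bigl\{y\in Y:f_i(y)\ge 0\text{ for }i=1,\ldots,k\bigr\},
\]
some open neighbourhood $V'$ of $Y_+\cap g^{-1}(0)$ in $Y_+$ is a
manifold with corners of dimension $d+k$, the $f_i|_{V'}$ are as in
Lemma\/ {\rm\ref{lemf}}, and $(V',\R^k,g)$ is a chart for $\bX$.
\label{propform}
\end{prop}

\begin{proof} Let $G$ be a real Grassmannian with tautological bundle
$\gamma$, so large that every virtual real vector bundle on a manifold
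of dimension at most $n$ is stably a pullback of $\gamma$. Choose a
bundle $\gamma'$ with $TG\oplus\gamma'$ trivial. Let $Y$ be the sphere
bundle of $\gamma\oplus\gamma'\oplus\R^j$, where $j\ge 2$ is so large
that $\dim Y>2n$ and $k=\dim Y-d>n$. Then $Y\to G$ has a section, and
$TY$ is stably the pullback of $\gamma$. So every virtual bundle in
dimension at most $n$ is stably a pullback of $TY$.

By Nash's theorem \cite{Nash}, $Y$ is diffeomorphic to a nonsingular
connected component of a real algebraic set. Take the projective
closure of the irreducible component containing it, and resolve
singularities over $\R$ \cite{Hiro}. This makes $Y$ a component of the
real locus of a smooth projective variety $N$ defined over $\R$. It is
Lagrangian for the restriction $\omega_N$ of the Fubini--Study form.

Now take $(V,E,s)$ and $f_1,\ldots,f_n$ as in Lemma \ref{lemf}. Choose
$\phi:V\to Y$ with $\phi^*TY$ stably isomorphic to $TV-E$. As $\dim
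Y>2n$, we may shrink $V$ and perturb $\phi$ so that it is an
embedding, with normal bundle $\nu$. The bundle $E\oplus\nu$ is stably
trivial of rank $k>\dim V$, so it is trivial. Stabilize by $\nu$, and
use the exponential map to embed a neighbourhood of $X$ in $\nu$ into
$Y$. We obtain a chart $(V'',\R^k,g)$ for $\bX$, where $V''$ is a
submanifold with corners of $Y$ of codimension zero.

Pull $f_1,\ldots,f_n$ back to $V''$, and extend them and $g$ smoothly
to an open neighbourhood $U$ of $X$ in $Y$. Shrinking $U$, we have
$V''\cap U=\{y\in U:f_1(y),\ldots,f_n(y)\ge 0\}$. Choose a smooth
function $f_{n+1}$ on $Y$ which is $1$ near $X$, and is negative
outside a compact set $U_0\subset U$. Extend $f_1,\ldots,f_n,g$ from
$U_0$, and $f_{n+1}$ from $Y$, to smooth functions on $N$. Put $f_i=1$
for $n+1<i\le k$. Then $Y_+\subseteq V''\cap U_0$, so $Y_+\cap
g^{-1}(0)=X$, and $Y_+$ agrees with $V''$ near $X$.
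\end{proof}

The second proposition provides a disc which exists exactly when $k$
equations and $k$ inequalities hold.

\begin{prop} For each $k\ge 1$ there exist a complex projective
manifold $(F,J_0)$ with a K\"ahler form $\omega_F$, a Lagrangian torus
$L_F$, and a class $\beta_F$ with $\pd\beta_F\ne 0$ and $\dim
L_F+\mu(\beta_F)-3=-k$, together with a smooth family $J_a$ of
$\omega_F$-compatible complex structures extending $J_0$, for
$a=(\rho,\sigma)$ near $0$ in $\R^k\times\R^k$, such that:
\begin{itemize}
\item[{\rm(a)}] $\oM(L_F,J_a,\beta_F)$ is empty unless $\sigma=0$ and
$\rho\in[0,\infty)^k$. In that case it consists of one embedded stable
map $u_\rho$, which has no interior nodes.
\item[{\rm(b)}] The $u_\rho$ form a smooth family. The nodes of
$u_\rho$ correspond to the elements of $I=\{i:\rho_i=0\}$, and have
smoothing parameters $\rho_i/(2-\rho_i)$.
\item[{\rm(c)}] Taking the variation $(\dot\rho,\dot\sigma)$ of $a$
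identifies $\Def(a,u_\rho)$ with the subspace
$\{\dot\sigma=0,\ \dot\rho_i=0\text{ for }i\in I\}$ of
$\R^k\times\R^k$.
\end{itemize}
\label{propmodel}
\end{prop}

\begin{proof} {\it The manifolds.} Write $(z,x_1,\ldots,x_k)$ for the
coordinates on $(\CP^1)^{k+1}$, and $\Delta$ for the closed unit disc.
Fix distinct points $\zeta_1,\ldots,\zeta_k$ on the unit circle, and
put
\[
c_i=(1-\rho_i)\zeta_i,\qquad w_i=-e^{\sigma_i}c_i.
\]
For small $a$ the submanifolds
\[
Z_0=\{(0,w_1,\ldots,w_k)\},\qquad Z_i=\{z=c_i,\ x_i=0\},
\quad i=1,\ldots,k,
\]
are disjoint from each other, and from the torus
$L_F=\{|z|=|x_1|=\cdots=|x_k|=1\}$. Let $p_a:F_a\to(\CP^1)^{k+1}$ be
the blow-up along $Z_0,\ldots,Z_k$, with exceptional divisors
$D_0,\ldots,D_k$. We regard $L_F$ as a submanifold of $F_a$.

There is a Hermitian metric on $\cO(-\sum_jD_j)$ over $F_0$, in which
the canonical meromorphic section has norm $1$ near $L_F$, whose Chern
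form $\Theta_0$ makes $p_0^*\omega_{\rm FS}+\delta\Theta_0$ K\"ahler
for small $\delta>0$ \cite[\S 3.3.3]{Vois}. Here $\omega_{\rm FS}$ is
the product of the Fubini--Study forms. Fix $\delta$, and extend the
metric smoothly in $a$ with the same property near $L_F$. This gives
K\"ahler forms $\omega_a$ on $F_a$ for small $a$, for which $L_F$ is
Lagrangian.

Trivialize the smooth family $F_a$ by diffeomorphisms which are the
identity near $L_F$. The class of $\omega_a$ in $H^2(F_0,L_F;\R)$ is
$p_a^*[\omega_{\rm FS}]-\delta\sum_j{\rm PD}[D_j]$, which does not
depend on $a$. So $\omega_a-\omega_0=\d\lambda_a$ for a smooth family
of $1$-forms with $\lambda_0=0$ and $\lambda_a|_{L_F}=0$. Moser's
argument then gives a smooth family of symplectomorphisms
$(F_0,\omega_0)\to(F_a,\omega_a)$ preserving $L_F$, equal to the
identity for $a=0$. Set $(F,\omega_F)=(F_0,\omega_0)$, and let $J_a$
be the pullback of the complex structure of $F_a$. From now on we work
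in $F_a$.
\smallskip

\noindent{\it The discs.} Suppose $\sigma=0$ and all $\rho_i\ge 0$.
Define
\begin{equation}
\Sigma_\rho=\bigl\{(z,x_1,\ldots,x_k)\in\Delta^{k+1}:
x_i(1-\bar c_iz)=z-c_i\text{ for all }i\bigr\}.
\label{eqcurve}
\end{equation}
If $\rho_i>0$, the $i^{\rm th}$ equation makes $x_i$ a M\"obius
function of $z$. If $\rho_i=0$ it factorizes as $(1-\bar
c_iz)(x_i+c_i)=0$. So $\Sigma_\rho$ consists of a disc with coordinate
$z$, to which a disc with coordinate $x_i$ is attached at $z=c_i$ for
each $i\in I$. In the coordinates
\[
\xi=\frac{\zeta_i-z}{\zeta_i+z},\qquad
\eta=\frac{\zeta_i+x_i}{\zeta_i-x_i},
\]
the conditions $|z|,|x_i|\le 1$ become $\Re\xi,\Re\eta\ge 0$, and the
$i^{\rm th}$ equation becomes $\xi\eta=\rho_i/(2-\rho_i)$. Near
$z=\zeta_i$ the other $x_j$ are smooth functions of $z$ and $\rho$.

On $\Sigma_\rho$, near $Z_i$ and $Z_0$ respectively, we have
\[
\frac{z-c_i}{x_i}=1-\bar c_iz,\qquad
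\frac{x_i-w_i}{z}=\frac{1-|c_i|^2}{1-\bar c_iz}.
\]
The left hand sides are coordinates on charts of the blow-up. Hence
the inclusion of $\Sigma_\rho$ lifts to an embedded holomorphic map
$u_\rho:\Sigma_\rho\to F_a$, smoothly in $\rho$, which meets each
$D_j$ transversely in one point. This proves (b).

Let $\beta_F$ be the class of $u_\rho$. Then
$\pd\beta_F=(1,\ldots,1)$. The Maslov index of $p_a\circ u_\rho$ is
$2(k+1)$, and passing through a centre of complex codimension $c$
lowers it by $2(c-1)$. Thus $\mu(\beta_F)=2(k+1)-2k-2k=2-2k$, and
$\dim L_F+\mu(\beta_F)-3=-k$.
\smallskip

\noindent{\it There are no other stable maps.} Let $a$ be arbitrary,
and let $u:\Sigma\to F_a$ be a stable map of class $\beta_F$. Regard
$z,x_1,\ldots,x_k$ as holomorphic maps $\Sigma\to\CP^1$. Their zero
and polar divisors in $F_a$, and the $D_j$, are disjoint from $L_F$,
so they have well defined intersection numbers with $\beta_F$. These
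are $1$ for the zero divisors, $0$ for the polar divisors, and $1$ for
the $D_j$. Each component of $\Sigma$ contributes nonnegatively to the
first two. So each of $z,x_1,\ldots,x_k$ is constant on every sphere
in $\Sigma$, is a biholomorphism to $\Delta$ on exactly one disc, and
is a constant of modulus $1$ on every other disc. Let $C_0$ be the
disc on which $z$ is nonconstant, and $C_i$ the disc on which $x_i$ is
nonconstant.

A nonconstant sphere in $\Sigma$ is contracted by $p_a$, so it lies in
a fibre of some $D_j\to Z_j$. It has negative intersection number with
this $D_j$, and misses the others. The zero divisor of $z$ is $D_0$
plus an effective divisor, and that of $x_i$ is $D_i$ plus an
effective divisor. No disc lies in these divisors, as its boundary is
in $L_F$. So $C_j$ is the only disc which can meet $D_j$, and
$D_j\cdot C_j\le 1$. Since $D_j\cdot\beta_F=1$, there are no
nonconstant spheres, and $p_a\circ u(C_j)$ meets $Z_j$ for every $j$.
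By stability there are no spheres at all.

Identify $C_0$ with $\Delta$ using $z$. On each tree of discs attached
to $C_0$, the function $z$ is constant, equal to the point of
attachment. Since $C_0$ passes through $Z_0$, the value of $x_i$ at
$0\in C_0$ is $w_i$. For each $i\ge 1$ there are two cases.
\begin{itemize}
\item If $C_i=C_0$ then $x_i$ vanishes at $z=c_i$. So $\rho_i>0$, and
$x_i=\lambda_i(z-c_i)/(1-\bar c_iz)$ on $C_0$, with $|\lambda_i|=1$.
Setting $z=0$ gives $\lambda_i=e^{\sigma_i}$. Hence $\sigma_i=0$ and
$\lambda_i=1$.
\item If $C_i\ne C_0$ then $z\equiv c_i$ on $C_i$, so $\rho_i=0$. On
$C_0$ the function $x_i$ is a constant of modulus $1$, equal to $w_i$.
Hence $\sigma_i=0$, and $x_i\equiv-c_i$ on $C_0$.
\end{itemize}
As the $c_i$ are distinct, each tree attached to $C_0$ contains $C_i$
for at most one $i$. By stability it is just this disc. The values of
the remaining coordinates on it are fixed by continuity at the node.
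So $p_a\circ u$ is isomorphic to the inclusion of \eqref{eqcurve}, and
$u$ is isomorphic to $u_\rho$. This proves (a).
\smallskip

\noindent{\it First order deformations.} Let $(\dot a,\dot u)$ lie in
$\Def(a,u_\rho)$. Composing with the family $p_a$ gives a first order
deformation of \eqref{eqcurve} in $(\CP^1)^{k+1}$. Together with $\dot
a$ this determines $\dot u$, since $p_a$ is a local isomorphism over a
dense subset of each disc.

For a constant map or a M\"obius map $(\Delta,S^1)\to(\CP^1,S^1)$, the
Schwarz reflection principle shows that the first order deformations
form a space of dimension $1$ or $3$ respectively. So they are all
tangent to the family of constant maps or of M\"obius maps. Use
reparametrizations to keep $z$ as the coordinate on $C_0$, and $x_i$
as the coordinate on $C_i$ for $i\in I$. The deformation is then
determined by the variations of the M\"obius maps $h_i=x_i|_{C_0}$ for
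$i\notin I$, and of the constants $e_i=x_i|_{C_0}\in S^1$ and
$q_i=z|_{C_i}\in S^1$ for $i\in I$. Indeed, the other constants and
the positions of the nodes are fixed by the matching conditions.

As $u_\rho$ is transverse to each $D_j$, its intersection with $D_j$
persists to first order. So the equations
\[
h_i(c_i)=0,\quad h_i(0)=w_i\quad(i\notin I),\qquad\quad
q_i=c_i,\quad e_i=w_i\quad(i\in I)
\]
hold to first order. For $i\notin I$, the first gives
$h_i=\lambda_i(z-c_i)/(1-\bar c_iz)$ with $\dot\lambda_i$ imaginary,
and the second gives $\dot\lambda_i=\dot\sigma_i$, which is real. So
both vanish. For $i\in I$, as $q_i,e_i$ stay on the unit circle, the
third gives $\dot\rho_i=\dot q_i=0$, and then the fourth gives
$\dot\sigma_i=\dot e_i=0$. Thus $\dot a$ lies in the subspace in (c),
and determines $\dot u$. Every vector in this subspace occurs, by
differentiating the family $u_\rho$. This proves (c).
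\end{proof}

We can now prove Theorem \ref{thmD}. Take $k,N,Y$ from Proposition
\ref{propform} and $F,L_F,\beta_F$ from Proposition \ref{propmodel}.
Set
\[
M=N\times F,\qquad\omega=\omega_N\oplus\omega_F,\qquad
J_M=J_N\oplus J_0,\qquad L=Y\times L_F,
\]
and let $\beta$ be the image of $\beta_F$ under the inclusion of
$\{y\}\times F$ for $y\in Y$. These depend only on $d$ and $n$, and
the virtual dimension is $\dim Y-k=d$.

Given $\bX$, take $f,g,V'$ from Proposition \ref{propform}. For small
$\epsilon>0$, and $b$ in a small ball $B\subset\R^k$, define an almost
complex structure $J^b$ on $M$ by
\[
J^b=J_N\oplus J_{a(y,b)}\ \text{ along }\{y\}\times F,\qquad
a(y,b)=\bigl(\epsilon f(y),\,\epsilon g(y)-b\bigr).
\]
It is compatible with $\omega$. Put $J=J^0$. Then $J\to J_M$ in
$C^\infty$ as $\epsilon\to 0$.

The projection $M\to N$ is $J^b$-holomorphic. It takes a stable map of
class $\beta$ to a holomorphic map with boundary in $Y$ and area zero,
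that is, to a constant $y\in Y$. So the stable $J^b$-holomorphic maps
of class $\beta$ are the pairs $(y,u)$ with $y\in Y$ and
$u\in\oM(L_F,J_{a(y,b)},\beta_F)$. By Proposition \ref{propmodel}(a),
as $b$ varies in $B$ they are parametrized bijectively by
\[
V=\{y\in Y_+:\epsilon g(y)\in B\},\qquad b=\epsilon g(y),\qquad
u=u_{\epsilon f(y)},
\]
and they are all embedded. As $Y_+$ is compact, $\epsilon g:V\to B$ is
proper, and $V\subseteq V'$ if $B$ is small enough. This gives
Definition \ref{defpres}(i), and (iii) follows from Proposition
\ref{propmodel}(b).

A first order deformation of $(y,u)$ projects to a holomorphic map
$\Sigma\to T_yN$ with boundary in $T_yY$, which is a constant $\dot
y$. Its component in $F$ is then a first order deformation of $u$ with
$\dot a=\d a(\dot y,\dot b)$. So Proposition \ref{propmodel}(c)
identifies $\Def(b,(y,u))$ with
\[
\bigl\{(\dot y,\dot b)\in T_yY\oplus\R^k:\dot b=\epsilon\,\d g(\dot y),
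\ \d f_i(\dot y)=0\text{ whenever }f_i(y)=0\bigr\}.
\]
For $y\in S^j(V)$ this is $T_yS^j(V)$, of dimension $d+k-j$, which
gives (ii). Thus $(V,\R^k,\epsilon g)$ is the chart of a presentation
of $\oM(L,J,\beta)$. It is a chart for $\bX$, and Theorem \ref{thmD}
follows.

\section{Proof of Theorem \ref{thmS}}
\label{s6}

Theorem \ref{thmS} also follows from two propositions. The first is
purely topological.

\begin{prop} Given $d,\alpha,n$ as in Theorem\/ {\rm\ref{thmS}}, there
exist a connected complex projective manifold $N$ and a holomorphic
vector bundle $E\to N$, such that every compact stably complex
d-manifold $\bX$ of virtual dimension $d$, class $\alpha$ and size at
most $n$ has a chart $(N,E,s)$. Here $s$ is a smooth section of $E$,
and $TN-E$ has its obvious complex structure.
\label{propzero}
\end{prop}

We recall the obstruction theory needed for the proof. Let $C$ be a
compact manifold with boundary, and $E\to C$ a real vector bundle,
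with $\dim C-\rank E=d$. The {\it normal bordism group\/}
$\Omega_d(C;TC-E)$ is the bordism group of closed $d$-manifolds $S$
with a map $\psi:S\to C$ and a stable isomorphism $TS\oplus
\psi^*E\cong\psi^*TC$. It is a homotopy group of a Thom spectrum, so
it is unchanged under a $(d+1)$-connected map of the base which is
compatible with the virtual bundles. Composing the stable isomorphism
with a reflection in a trivial line changes the sign of a class. The
zero set of a transverse section of $E$ which does not vanish on $\pd
C$ defines a class in this group, depending only on the section over
$\pd C$. The following is due to Koschorke \cite[\S 3]{Kosc}; see also
Klein and Williams \cite{KlWi}.

\begin{thm} Suppose $\rank E\ge d+3$. Then a nowhere zero section of
$E|_{\pd C}$ extends to a nowhere zero section of $E$ if and only if
its class in $\Omega_d(C;TC-E)$ is zero.
\label{thmK}
\end{thm}

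\begin{proof}[Proof of Proposition \ref{propzero}] Write $d=2e$. We
divide the proof into four steps. The first two do not involve $\bX$.
\smallskip

\noindent{\it Step 1.} Consider $\Omega^U_d(\CP^\infty)$, the bordism
group of stably complex manifolds with a complex line bundle. Regard
$\alpha$ as an element of it, using the trivial line bundle. We claim
there are smooth projective varieties $P_+,P_-$ of complex dimension
$e$, possibly disconnected or empty, with very ample line bundles
$\Lambda_\pm$, such that
\begin{equation}
\alpha+[P_+,\Lambda_+]-[P_-,\Lambda_-]=0\quad\text{in }
\Omega^U_d(\CP^\infty).
\label{eqrel}
\end{equation}
If $d<0$, take $P_\pm$ empty. Otherwise, by Milnor's theorem
\cite[Ch.~VII]{Ston}, $\alpha$ is an integer combination of smooth
projective varieties $P$. Let $\Lambda$ be very ample on such a $P$.
The group $\Omega^U_d(\CP^\infty)$ is torsion free, so its elements
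are determined by their Chern numbers, in which the first Chern class
of the line bundle may appear. The Chern numbers of $(P,\Lambda^j)$
are polynomials in $j$ of degree at most $e$. Therefore
\[
\sum_{j=0}^{e+1}(-1)^j\binom{e+1}{j}[P,\Lambda^j]=0.
\]
This writes $[P,\cO]$ as an integer combination of classes with very
ample line bundles, and \eqref{eqrel} follows.
\smallskip

\noindent{\it Step 2.} Embed $P=P_+\amalg P_-$ in $\CP^l$ so that
$\cO(1)$ restricts to $\Lambda_\pm$, where $l$ is large compared with
$n$ and $|d|$. The normal bundle $\nu_P$ is globally generated, of
rank $l-e>e$. So it has a nowhere zero holomorphic section, and the
quotient $\nu_P/\cO$ is globally generated, of rank $q=l-e-1$. Thus
for all large $R$ we have $\nu_P/\cO\cong h^*Q$, where $h:P\to G$ is a
holomorphic map to the Grassmannian of $q$-dimensional quotients of
$\C^R$, and $Q$ is the universal quotient bundle. Define
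\[
N_0=G\times\CP^l,\qquad E'=TG\oplus Q,\qquad E_0=E'\oplus\cO,
\]
where $E',E_0$ are bundles on $N_0$. The virtual bundle $TN_0-E_0$ has
real rank $d$. Embed $P$ in $N_0$ by $p\mapsto(h(p),p)$. Its normal
bundle there is an extension of $\nu_P$ by $h^*TG$. So we may fix an
isomorphism of smooth complex vector bundles
\begin{equation}
TN_0|_P/TP\cong E_0|_P.
\label{eqnormal}
\end{equation}

Let $\Phi:N_0\to BU\times\CP^\infty$ classify the pair
$(TN_0-E_0,\cO(1))$. Stably, $TN_0-E_0$ is $\cO(1)^{\oplus(l+1)}-Q$.
So $\Phi$ is the map classifying $(Q,\cO(1))$, followed by the
homotopy equivalence $(\xi,\lambda)\mapsto(\lambda^{\oplus(l+1)}-\xi,
\lambda)$ of $BU\times\CP^\infty$. Hence $\Phi$ is
$(n+|d|+2)$-connected when $l$ and $R-q$ are large, and it induces an
isomorphism
\begin{equation}
\Omega_d(N_0;TN_0-E_0)\cong\Omega^U_d(\CP^\infty).
\label{eqiso}
\end{equation}

\noindent{\it Step 3.} We construct a section $s_0$ of $E_0$ with zero
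set $X\amalg P$. Let $(V,E_V,s_V)$ be a stably complex chart for $\bX$
with $\dim V\le n$. Its stable complex structure and the trivial line
bundle give a map $V\to BU\times\CP^\infty$. By the connectivity of
$\Phi$, this is homotopic to $\Phi\circ\phi$ for some $\phi:V\to N_0$.
Shrinking $V$ and using general position, we may take $\phi$ to be an
embedding whose image has closure disjoint from $P$. Let $\nu$ be its
normal bundle.

The homotopy gives a stable isomorphism $TV-E_V\cong\phi^*(TN_0-E_0)$
respecting the stable complex structures. As $\phi^*TN_0\cong
TV\oplus\nu$, this is a stable isomorphism
$E_V\oplus\nu\cong\phi^*E_0$. Both bundles have the same rank, which
exceeds $n$, so up to homotopy it comes from a genuine isomorphism.
Using this, let $s_0$ be $s_V\oplus\tau$ on a tubular neighbourhood of
$\phi(V)$. There $(N_0,E_0,s_0)$ is the stabilization of $(V,E_V,s_V)$
by $\nu$, with the correct stable complex structure. Choose a compact
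submanifold with boundary $V_0\subseteq V$, of codimension zero, with
$X$ in its interior. Let $Z_X\subset N_0$ be a small disc bundle of
$\nu$ over $V_0$, with its corners rounded.

Next consider $P$. By a partition of unity there is a smooth section
$(t',t'')$ of $E'\oplus\cO$ near $P$ whose derivative along $P$ is
\eqref{eqnormal}, and which locally has the form $\sum_iw_it_i$, where
the $w_i$ are holomorphic functions vanishing on $P$ and the $t_i$ are
smooth sections. Set
\[
s_0=(t',t'')\ \text{ near }P_+,\qquad
s_0=(t',\overline{t''})\ \text{ near }P_-.
\]
Let $Z_P$ be a closed tubular neighbourhood of $P$, disjoint from
$Z_X$, on which $s_0$ vanishes only along $P$.

Let $C$ be the closure of $N_0\setminus(Z_X\cup Z_P)$. Then $s_0$ is
defined and nowhere zero on $\pd C$, so it has a class
$\theta\in\Omega_d(C;TC-E_0)$. Perturb $s_0$ inside $Z_X$, and extend
it over $C$, to get a transverse section on $N_0$. Its zero set is
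null-bordant in $\Omega_d(N_0;TN_0-E_0)$, because $E_0$ has a nowhere
zero section. Under \eqref{eqiso} the zeros in $Z_X$ contribute
$[\bX]=\alpha$, as $\phi^*\cO(1)$ is trivial. The zeros $P_+$
contribute $[P_+,\Lambda_+]$, as \eqref{eqnormal} is complex linear.
The zeros $P_-$ contribute $-[P_-,\Lambda_-]$, as conjugation on the
summand $\cO$ is a reflection in a trivial line. So by \eqref{eqrel},
the image of $\theta$ in $\Omega_d(N_0;TN_0-E_0)$ is zero.

Now $V_0$ and $P$ have codimension greater than $d+1$ in $N_0$, so the
inclusion $C\to N_0$ is $(d+1)$-connected. Hence $\theta=0$. By
Theorem \ref{thmK}, the unperturbed section $s_0$ extends over $C$
without zeros. After smoothing we obtain a smooth section
$s_0=(s',s'')$ of $E'\oplus\cO$ on $N_0$, with zero set $X\amalg P$,
which is unchanged near this set.
\smallskip

\noindent{\it Step 4.} It remains to remove $P$. Let $p:N\to N_0$ be
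the blow-up along $P$. Write $D_\pm$ for the exceptional divisors over
$P_\pm$, and $\sigma_\pm$ for the canonical sections of $\cO(D_\pm)$.
Define
\[
E=\bigl(p^*E'\otimes\cO(-D_+-D_-)\bigr)\oplus\cO(D_--D_+).
\]
Then $N,E$ are independent of $\bX$. A Hermitian metric identifies
$\cO(D_-)$ with the conjugate of $\cO(-D_-)$ as smooth complex line
bundles, so that we may regard $1/\bar\sigma_-$ as a section of
$\cO(D_-)$ off $D_-$. Away from $D_\pm$, set
\[
s=\Bigl(\frac{p^*s'}{\sigma_+\sigma_-},\
\frac{p^*s''}{\sigma_+\bar\sigma_-}\Bigr).
\]
There $(N,E,s)$ is isomorphic to $(N_0,E_0,s_0)$, by maps which are
complex linear on the tangent bundles and on $E$.

Near $D_\pm$ the functions $p^*w_i$ are holomorphic multiples of
$\sigma_\pm$. So $p^*(t',t'')/\sigma_\pm$ extends smoothly over
$D_\pm$. Along $D_\pm$ it is the inclusion of the tautological line
bundle in the normal bundle of $P$, followed by \eqref{eqnormal}, so
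it is nowhere zero. Up to nonvanishing factors, $s$ is this section
near $D_+$, and is this section with its last component conjugated
near $D_-$. Hence $s$ extends smoothly over $D_\pm$ without zeros.
Thus $s^{-1}(0)=X$, and $(N,E,s)$ is a chart for $\bX$.
\end{proof}

The second proposition turns zero sets into moduli spaces.

\begin{prop} Let $N$ be a connected complex projective manifold and
$E\to N$ a holomorphic vector bundle. Then there exist a complex
projective manifold $(M,J_M)$ with an integral K\"ahler form $\omega$,
and a class $A$ with $\omega(A)=1$, such that the following holds. For
every smooth section $s$ of $E$ there are $J$, arbitrarily
$C^\infty$-close to $J_M$, for which $\oM(J,A)$ consists of embedded
spheres, and is the stably complex d-manifold with chart $(N,E,s)$.
\label{propsph}
\end{prop}

\begin{proof} {\it The manifold.} On $N\times\CP^1$ let $W=\cO\oplus
E(-2)$, where $E(-2)=E\boxtimes\cO_{\CP^1}(-2)$. Let $M$ be the bundle
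of lines in $W$, with projections $\pi:M\to N$ and $z:M\to\CP^1$, and
tautological line bundle $\cO_M(-1)$. For $y\in N$, the summand $\cO$
defines an embedded sphere $u_y:\CP^1\to\pi^{-1}(y)$. Let $A$ be its
class.

Give $W$ the Hermitian metric coming from a metric on $E$ and the
Fubini--Study metric on $\cO(-2)$. A unitary connection $\nabla$ on
$W$ induces a connection on $\cO_M(1)$, with Chern form
$\Theta_\nabla$. Put
\[
\omega_\nabla=\Theta_\nabla+z^*\omega_{\rm FS}+\kappa\,\pi^*\omega_N,
\]
where $\omega_{\rm FS}$ has area $1$, $\omega_N$ is an integral
K\"ahler form on $N$, and $\kappa$ is a positive integer. Let
$\nabla_0$ be the Chern connection. On $\{y\}\times\CP^1$ the bundle
$W^*$ is an orthogonal sum of line bundles of nonnegative curvature.
So $\Theta_{\nabla_0}$ is nonnegative on $\pi^{-1}(y)$, and it is
positive on the fibres of $z$ in $\pi^{-1}(y)$. Hence
$\omega=\omega_{\nabla_0}$ is K\"ahler on the fibres of $\pi$, and is
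K\"ahler on $M$ once $\kappa$ is large. It is integral, and
$\omega(A)=1$.
\smallskip

\noindent{\it The almost complex structures.} Fix a form
$\eta\in\Omega^{0,1}(\CP^1,\cO(-2))$ whose class spans
$H^1(\cO(-2))\cong\C$. For a smooth section $t$ of $E$, regard $t\eta$
as a $1$-form with values in ${\rm Hom}(\cO,E(-2))$, and set
\[
\nabla_t=\nabla_0+t\eta-(t\eta)^*,\qquad\omega_t=\omega_{\nabla_t}.
\]
On $\{y\}\times\CP^1$, the connection $\nabla_t$ is the Chern
connection of a holomorphic bundle $W_{t,y}$, which is an extension
\begin{equation}
0\longrightarrow E_y\otimes\cO(-2)\longrightarrow W_{t,y}
\longrightarrow\cO\longrightarrow 0
\label{eqext}
\end{equation}
with class $t(y)[\eta]$. This makes $\pi^{-1}(y)$ into a complex
manifold ${\mathbb P}(W_{t,y})$, on which $\omega_t$ has type $(1,1)$.

Suppose $t$ is $C^1$-small. Then $\omega_t$ is symplectic, and is
K\"ahler on each fibre. Let $H_t$ be the $\omega_t$-orthogonal
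complement of $\mathop{\rm Ker}\d\pi$. Define $J_t$ to be the complex
structure of ${\mathbb P}(W_{t,y})$ on $\mathop{\rm Ker}\d\pi$. On
$H_t$, define it to be the $\omega_t$-compatible structure obtained by
polar decomposition from the K\"ahler metric of $(M,J_M,\omega)$. Then
$J_t$ is compatible with $\omega_t$, and $J_0=J_M$. For small $t$ the
form $\pi^*\omega_N$ tames $J_t$ on $H_t$, as it does so for $t=0$.
Hence
\begin{equation}
\pi^*\omega_N(v,J_tv)\ge 0,\quad\text{with equality if and only if }
\d\pi(v)=0.
\label{eqtame}
\end{equation}
By Moser's argument there are diffeomorphisms $\psi_t$ with
$\psi_t^*\omega_t=\omega$, which depend smoothly on $t$ in
finite-dimensional families, with $\psi_0$ the identity. The
$\psi_t^*J_t$ are compatible with $\omega$, and $\psi_t$ identifies
their moduli spaces with those of $J_t$. So we may work with $J_t$.
\smallskip

\noindent{\it The spheres.} Let $u$ be a stable $J_t$-holomorphic map
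of genus zero and class $A$. As $\pi_*A=0$, equation \eqref{eqtame}
shows that $u$ lies in a fibre ${\mathbb P}(W_{t,y})$. It has degree
$1$ over $\CP^1$, so one component is a section, given by a
holomorphic line subbundle ${\mathcal S}\subset W_{t,y}$, and the
others lie in fibres of $z$. The bundle $\cO_M(1)$ has degree
$-\deg{\mathcal S}$ on the section, positive degree on any other
nonconstant component, and degree $0$ on $A$. So $\deg{\mathcal S}\ge
0$. Then $\mathcal S$ has no nonzero map to $E_y\otimes\cO(-2)$, and
so it maps nontrivially to $\cO$ in \eqref{eqext}. This forces
$\deg{\mathcal S}=0$. Thus there are no other components, and
$\mathcal S$ splits \eqref{eqext}.

A splitting is spanned by $(1,\xi')$, where $\xi'$ is a section of
$E_y\otimes\cO(-2)$ with
\begin{equation}
\bar\pd\xi'+t(y)\eta=0.
\label{eqsplit}
\end{equation}
This holds if and only if $t(y)=0$ and $\xi'=0$. Hence
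$\oM(J_t,A)=\{u_y:t(y)=0\}$.

Choose a real vector space $\R^k$ of smooth sections of $E$ which
spans every fibre. For small $\epsilon>0$, and $b$ in a small ball
$B\subset\R^k$, consider the family $J_t$ with $t=\epsilon s-b$. Our
$J$ is $\psi_t^*J_t$ for $b=0$, which tends to $J_M$ as $\epsilon\to
0$. The stable maps of class $A$ for the whole family are parametrized
by the manifold
\[
V=\bigl\{(y,b)\in N\times B:\epsilon s(y)=b(y)\bigr\},
\]
and the projection $V\to B$ is proper. This gives Definition
\ref{defpres}(i), and (iii) is vacuous. Split the evaluation map to
write $N\times\R^k\cong E\oplus K$. Then $V$ becomes an open subset of
the total space of $K$, and the projection becomes $\epsilon
s\oplus\tau$. So the resulting chart is equivalent to $(N,E,s)$.
\smallskip

\noindent{\it The linearized operators.} At $(y,b)\in V$ the normal
bundle of $u_y$ is $u_y^*H_t\oplus(E_y\otimes\cO(-2))$. Identify
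$u_y^*H_t$ with $\CP^1\times T_yN$ using $\d\pi$. Its complex
structure is then a family $J_H$ of complex structures on $T_yN$,
parametrized by $\CP^1$ and tamed by $\omega_N|_y$. The fibres of
$\pi$ are $J_t$-invariant for all $t$. So by \eqref{eqsplit} the
linearized operator on the normal bundle, including variations of $b$,
has the form
\begin{equation}
(\xi,\xi',\dot b)\longmapsto\bigl(D_H\xi,\ \bar\pd\xi'+T\xi-\dot
b(y)\eta\bigr),
\label{eqlin}
\end{equation}
where $D_H\xi=\frac12(\d\xi+J_H\circ\d\xi\circ j)$ for $j$ the complex
structure of $\CP^1$, and $T$ has order zero. For constant $\xi=\dot
y$, differentiating \eqref{eqsplit} in $y$ shows that $T\xi$ is
cohomologous to $\d t|_y(\dot y)\,\eta$. Here $\d t|_y:T_yN\to E_y$ is
well defined because $t(y)=0$.

If $D_H\xi=0$ then $\xi$ is constant, since $\omega_N|_y$ tames $J_H$
and $\int\xi^*(\omega_N|_y)=0$ by Stokes' theorem. The index of $D_H$
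is $\dim N$, so $D_H$ is surjective with kernel $T_yN$. The operator
$\bar\pd$ on $E_y\otimes\cO(-2)$ is injective with cokernel $E_y$.
Thus \eqref{eqlin} has the same kernel and cokernel as
\begin{equation}
T_yN\oplus\R^k\longrightarrow E_y,\qquad(\dot y,\dot b)\longmapsto
\d t|_y(\dot y)-\dot b(y).
\label{eqred}
\end{equation}
This is surjective with kernel $T_{(y,b)}V$, which gives Definition
\ref{defpres}(ii).

Finally we compare the stable complex structures. Deform
\eqref{eqlin}, continuously in $(y,b)$, by scaling $T$ to zero and
moving $J_H$ through $\omega_N$-tame structures to the constant
structure $J_N|_y$. Both are contractible choices, and for $\dot b=0$
the final operator is complex linear. So this deformation computes the
stable complex structure of \S\ref{s3}. The argument of the last
paragraph applies at every stage. It reduces the operator to
\eqref{eqred} with $\d t|_y$ scaled, between the same two vector
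bundles. So the stable complex structure on $TV-\R^k$ is that of
$TN-E$, as we want.
\end{proof}

To prove Theorem \ref{thmS}, we may increase $n$ so that some stably
complex d-manifold $\bX_0$ of class $\alpha$ has size at most $n$.
Take $N,E$ from Proposition \ref{propzero}, and then $M,\omega,A$ from
Proposition \ref{propsph}. These depend only on $d,\alpha,n$. By the
two propositions, every $\bX$ of class $\alpha$ and size at most $n$
is $\oM(J,A)$ for some $J$ as in the theorem. In particular $\bX_0$
occurs, so by Proposition \ref{propstd} every $\oM(J,A)$ has class
$\alpha$. This proves Theorem \ref{thmS}.

\end{document}
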